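\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\area}{area}

\title{Finding a Largest-Area Triangle in a Terrain\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a triangle of largest area inside a terrain with $n$ vertices can be found deterministically in $O(n)$ time. This is optimal, improves the $O(n\log n)$ bound of Cabello, Das, Das and Mukherjee, and answers their open question. As an application, we find a largest-area triangle inside an arbitrary polygon, possibly with holes, in $O(n^3)$ time. The previous bound, for simple polygons, was $O(n^4)$.
\end{abstract}

\section{Introduction}

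In an \emph{inclusion problem} we are given a polygon and look for the largest object of a prescribed kind that fits inside it. A classical example is potato peeling, where the object is any convex polygon; Chang and Yap~\cite{CY86} solved it in $O(n^7)$ time for simple polygons with $n$ vertices. When the object is a triangle, linear time suffices in convex polygons~\cite{CM92,Jin17,Kallus17}. For simple polygons, the best bound we are aware of is $O(n^4)$, due to Melissaratos and Souvaine~\cite{MS92}, who also obtained $O(n^3)$ when all three corners are required to lie on the boundary.

A \emph{terrain} is the region enclosed between a segment, its \emph{base}, and an $x$-monotone polygonal chain that runs above the segment and joins its endpoints. Das, Das and Mukherjee~\cite{DDM21} found a largest-area triangle in a terrain in $O(n^2)$ time. Cabello, Das, Das and Mukherjee~\cite{CDDM25} reduced this to $O(n\log n)$ and asked whether linear time is possible. Later work on terrains has considered the perimeter and polygons with more corners~\cite{GA25,Keikha22}, while the bound for the largest-area triangle has remained $O(n\log n)$.

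In this paper we give a deterministic algorithm that runs in $O(n)$ time (Theorem~\ref{thm:terrain}). No algorithm can be asymptotically faster because, as noted in~\cite{CDDM25}, a vertex that is not read could be the top of an arbitrarily large triangle. We make no general position assumption, and the only data structures are stacks, linked lists and a rooted tree.

Our starting point is the framework of~\cite{CDDM25,DDM21}. Some optimal triangle stands on the base, and its apex is either on the boundary or at a crossing of two prolongations of shortest-path edges. There may be quadratically many crossings, and in~\cite{CDDM25} they are searched with a hereditary segment tree and totally monotone matrices. We use instead that a side of an optimal triangle with interior apex touches the boundary both below and above its midpoint. This is a form of the balance condition of Chang and Yap~\cite{CY86}; midpoint conditions are also used for quadrilaterals in terrains~\cite{GA25}. What is new is its combinatorial consequence. Once a suitable lower part of each prolongation is cut off, only one prolongation from each side can be relevant on any horizontal chord, and it is the first one to end when the chord moves down. This leaves $O(n)$ crossings, which can be listed without sorting or searching.

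The algorithm also finds a largest triangle standing on an edge of a polygon that is star-shaped from a point of that edge. With this subroutine we obtain a largest-area triangle in any polygon, with or without holes, in $O(n^3)$ time (Theorem~\ref{thm:general}). We do not claim that this second bound is optimal.

\section{Preliminaries}

Polygons and triangles are closed sets. We use the real RAM, and assume that the real roots of a polynomial of bounded degree can be computed in constant time. For terrains, cubic equations suffice. We write $x(p)$ and $y(p)$ for the coordinates of a point $p$ and call $y(p)$ its \emph{height}. A point is \emph{left} of a non-horizontal line if it is left of the point of the line at the same height.

A shear and a translation, which preserve areas and vertical lines, put the base of a terrain on the $x$-axis. For the sake of Section~\ref{sec:general} we work with a slightly larger class. Let $Q$ be a simple polygon with $n$ vertices that has an edge $B_\ell B_r$, its \emph{base}, on the $x$-axis, where $x(B_\ell)<x(B_r)$, and whose other vertices have positive height. The \emph{upper boundary} $U$ is the chain formed by the other edges, oriented from $B_\ell$ to $B_r$. We call $Q$ a \emph{generalized terrain} if
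\begin{itemize}
\item[(i)] $U$ is $x$-monotone, with vertical edges allowed; or
\item[(ii)] $Q$ is star-shaped from a given point $z$ of the base, possibly an endpoint.
\end{itemize}
A reader interested only in terrains can ignore case (ii).

Let $p$ be a point of positive height. The \emph{ray of $p$} is the open ray through $p$ that starts at $(x(p),0)$ in case (i), and at $z$ in case (ii). Let $\varphi(p)$ be the $x$-coordinate of its origin. We index the rays by $s(p)=x(p)$ in case (i) and by $s(p)=(x(p)-x(z))/y(p)$ in case (ii), and we set $s(B_\ell)=-\infty$ and $s(B_r)=+\infty$. A \emph{chord} at height $h>0$ is a connected component $c$ of $Q\cap\{y=h\}$; its left and right endpoints are $c^-$ and $c^+$. The following properties are immediate from the definitions.

\begin{itemize}
\item[(P1)] The function $s$ is nondecreasing along $U$. A ray that meets $U$ does so in a point or a segment, and it meets $Q$ in its portion up to the highest point of $U$ on it. In particular, all points of $U$ on the ray of an interior point $p$ are higher than $p$.
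\item[(P2)] The function $s$ increases from left to right along each horizontal line of positive height. If a line through $p$ meets the $x$-axis strictly left of $\varphi(p)$, then $s$ strictly increases upwards along the part of this line with positive height.
\item[(P3)] The chords at height $h$ correspond to the maximal subchains of $U$ that have no point lower than $h$. The subchain of a chord $c$ runs from $c^-$ to $c^+$.
\end{itemize}

Following~\cite{CDDM25}, a triangle contained in $Q$ is \emph{grounded} if one of its sides lies on the base, and the opposite corner is its \emph{apex}. Throughout, each statement about the left has a mirror statement about the right, which we use without further comment.

\section{Geometric observations}

The first lemma is known. We include a short proof, by the classical operation of shaking, which needs no general position.

\begin{lemma}[Das et al.~\cite{DDM21}]
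\label{lem:grounded}
In a terrain, some triangle of largest area is grounded.
\end{lemma}
\begin{proof}
Let $T$ be a largest triangle, let $I$ be its projection on the $x$-axis, and let $g(x)$ be the length of its vertical section at $x\in I$. The set $\{(x,y)\mid x\in I,\ 0\le y\le g(x)\}$ is a triangle with the same area as $T$. It lies in the terrain because the top of the section of $T$ at $x$ has height at least $g(x)$.
\end{proof}

From now until Section~\ref{sec:general}, $Q$ is a generalized terrain and we look for a largest grounded triangle. Let $p$ be a point on a chord $c$. By (P3), each vertex lower than $p$ either precedes $c^-$ or follows $c^+$ along $U$. We call it a \emph{left obstacle} or a \emph{right obstacle} of $p$, respectively. All points of a chord have the same obstacles, and these include $B_\ell$ and $B_r$. For an obstacle $v$, let $\pi_p(v)$ be the $x$-coordinate where the line $pv$ meets the $x$-axis. Define
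\[
\lambda(p)=\max_{v\text{ left obstacle}}\pi_p(v),\qquad
\rho(p)=\min_{v\text{ right obstacle}}\pi_p(v).
\]
The obstacles that attain these values are the \emph{left contacts} and the \emph{right contacts} of $p$. A left obstacle $v$ has $s(v)\le s(p)$ and a right obstacle has $s(v)\ge s(p)$, so
\[
x(B_\ell)\le\lambda(p)\le\varphi(p)\le\rho(p)\le x(B_r).
\]
Let $T(p)$ be the possibly degenerate triangle with corners $p$, $(\lambda(p),0)$ and $(\rho(p),0)$. Let $F(p)$ be its area, and let $\Lambda(p)$ be the line through $p$ and $(\lambda(p),0)$.

\begin{lemma}
\label{lem:apex}
Let $p$ be a point on a chord $c$.
\begin{itemize}
\item[(a)] The part of $U$ from $B_\ell$ to $c^-$ lies weakly left of $\Lambda(p)$.
\item[(b)] The triangle $T(p)$ is contained in $Q$ and contains every grounded triangle with apex $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h=y(p)$. A point of this part of $U$ with height at least $h$ is weakly left of the ray of $p$, and hence of $\Lambda(p)$, since $\lambda(p)\le\varphi(p)$. The portion below height $h$ consists of segments whose endpoints are left obstacles or have height $h$. These endpoints are weakly left of $\Lambda(p)$, and (a) follows.

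By (a), its mirror statement and (P3), no point of $U$ lies in the interior of $T(p)$. Since $T(p)$ stands on the base, it is contained in $Q$. (If it is degenerate, it is a part of the ray of $p$.)

Now suppose that a grounded triangle with apex $p$ has a corner $(\alpha,0)$ with $\alpha<\lambda(p)$. The triangle $T'$ with corners $p$, $(\alpha,0)$ and $(\varphi(p),0)$ has its boundary in $Q$, so $T'\subseteq Q$. Let $v$ be a left contact. It is not $B_\ell$, because $\alpha\ge x(B_\ell)$, and it cannot be in the interior of $T'$. Therefore $v$ is on the ray of $p$. Then $s(v)=s(c^-)=s(p)$, and $U$ runs upwards along this ray from $v$ to $p$. The exterior of $Q$ lies immediately left of this part of $U$, which contradicts $T'\subseteq Q$. The right side is symmetric.
\end{proof}

A largest grounded triangle exists by compactness, so our task is to maximize $F$. We call a point that maximizes $F$ an \emph{optimal apex}. The next lemma is the balance condition.

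\begin{lemma}
\label{lem:balance}
An optimal apex $p$ in the interior of $Q$ has a left contact strictly lower than $y(p)/2$ and a left contact strictly higher than $y(p)/2$.
\end{lemma}
\begin{proof}
We first note that, for $p'$ close to $p$, the values $\lambda(p')$ and $\rho(p')$ are attained by contacts of $p$. Indeed, by (P1) a vertex $v$ lower than $p$ has $s(v)\ne s(p)$, so it remains an obstacle of the same type, and $\pi_{p'}(v)$ varies continuously. A vertex higher than $p$ is not an obstacle of $p'$. A vertex $v$ at the height of $p$ may become a left or right obstacle, but then $\pi_{p'}(v)$ tends to $-\infty$ or $+\infty$, respectively, as $p'\to p$.

Let $h=y(p)$, and let $p_\eta$ be the point at height $\eta$ on the line supporting the right side of $T(p)$. For $\eta$ close to $h$ we have $\rho(p_\eta)=\rho(p)$. For a left contact $a$ of $p$, let $D_a>0$ be its horizontal distance to that line. Similar triangles give $\rho(p)-\pi_{p_\eta}(a)=D_a\,\eta/(\eta-y(a))$, and thus
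\begin{equation}
\label{eq:rotate}
F(p_\eta)=\min_{a\text{ left contact of }p}\ \frac{D_a}{2}\cdot\frac{\eta^2}{\eta-y(a)} .
\end{equation}
At $\eta=h$ all terms are equal. On its domain $\eta>y(a)$, the term of $a$ is strictly decreasing for $\eta\le 2y(a)$ and strictly increasing for $\eta\ge 2y(a)$. If no left contact is higher than $h/2$, a small increase of $\eta$ increases every term. If none is lower than $h/2$, a small decrease does the same. Both contradict the optimality of $p$.
\end{proof}

\section{New algorithm}

We compute $O(n)$ candidate apices $p$, each with its triangle $T(p)$, such that one of them is optimal. The first step is to determine the contacts. The segments in the following lemma are essentially the forward prolongations of~\cite{CDDM25,DDM21}, and they can be read off a shortest path map~\cite{GHLST87}. We derive them from Graham's scan~\cite{Graham72}, so that degenerate inputs are covered.

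\begin{lemma}
\label{lem:scan}
In $O(n)$ time we can compute the following.
\begin{itemize}
\item[(a)] A partition of $U\setminus\{B_\ell,B_r\}$ into $O(n)$ points and open segments, listed along $U$, and for each of these pieces a vertex that is a left contact of all its points.
\item[(b)] A set $L$ of $O(n)$ pairwise disjoint open segments, the \emph{left prolongations}, whose union is the set of interior points of $Q$ with at least two left contacts. All points of a segment $\ell\in L$ have the same lowest left contact $u(\ell)$ and the same highest left contact $v(\ell)$, and $v(\ell)$ is the lower endpoint of $\ell$. The upper endpoints are distinct points of $U$ and are reported in their order along $U$.
\end{itemize}
\end{lemma}
\begin{proof}
For $q\in U\setminus\{B_\ell,B_r\}$, let $U_q$ be the part of $U$ from $B_\ell$ to $q$. It lies weakly left of the ray of $q$, so $q$ is on the boundary of the convex hull of $U_q$. Let $H(q)=(w_0,w_1,\dots,w_k,q)$ be the part of this boundary that goes counterclockwise from $w_0=B_\ell$ to $q$, where $w_1,\dots,w_k$ are its corners. Since $B_\ell$ is the unique lowest point of $U_q$ and the ray of $q$ points upwards, all edges of $H(q)$ point upwards.

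As $U$ is sorted by $s$, we can maintain $w_0,\dots,w_k$ in a stack by Graham's scan while $q$ moves along $U$. When $k\ge1$ and $q$ reaches the line $w_{k-1}w_k$, we pop $w_k$. When $q$ is a vertex and the next edge of $U$ leaves to the strict left of the line $w_kq$, we push $q$. Each vertex is pushed at most once, and the next event is found in constant time, so the scan takes $O(n)$ time.

The left obstacles of $q$ are the vertices of $U_q$ lower than $q$. They include $w_k$ and lie weakly left of the line $w_kq$. Hence $w_k$ is a left contact of $q$, and cutting $U$ at its vertices and at the events gives (a).

Consider a vertex $v\ne B_\ell$ on the stack, and let $u$ be its predecessor. While $v$ is on the stack, $U_q$ is weakly left of the line $uv$, and $q$ is strictly left of it. Since $s(u)\le s(v)\le s(q)$, this line meets the $x$-axis strictly left of $\varphi(v)$. So $B_r$ is strictly to its right, and $v$ is popped at some point $t\in U$ of the line. By (P2), $t$ is higher than $v$. We put the open segment $\ell=vt$ into $L$, with $u(\ell)=u$ and $v(\ell)=v$. Only one vertex is popped at $t$, because $u$ is $B_\ell$ or a corner of $H(t)$.

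Let $p\in\ell$. We have $s(v)<s(p)<s(t)$, so the points of $U$ on the ray of $p$ come strictly between $v$ and $t$. They are strictly left of the line $uv$, and hence above $p$. Thus $p$ is interior to $Q$. Its left obstacles belong to $U_t$ and include $u$ and $v$, so $\Lambda(p)$ is the line $uv$. The lowest left contact is $u$, since $u$ is a corner of the hull of $U_t$. The highest is $v$, since $\ell$ avoids $U$. In particular $p$ determines $v$, so the segments of $L$ are disjoint.

Conversely, let $p$ be an interior point on a chord $c$, with lowest and highest left contacts $u\ne v$. By (P1), $v$ is not on the ray of $p$, so $\lambda(p)<\varphi(p)$. Let $q$ be the first point of $U$ on the ray of $p$. The points of $U_q$ with height at least $y(p)$ are strictly left of $\Lambda(p)$. The other points of $U_q$ precede $c^-$ and are weakly left of $\Lambda(p)$ by Lemma~\ref{lem:apex}(a). It follows that $uv$ is an edge of $H(q)$. Thus $v$ is popped after $q$, at a point $t\neq p$ of $\Lambda(p)$ with $s(t)\ge s(p)$. By (P2), $p$ lies between $v$ and $t$.
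\end{proof}

The mirror scan gives the right contacts along $U$ and the set $R$ of \emph{right prolongations}.

\subsection{Apex on the boundary}
\label{sec:boundary}

As in~\cite{DDM21}, we split $U$ into pieces on which the area has a closed formula.

\begin{lemma}
\label{lem:boundary}
In $O(n)$ time we can compute a set of candidates that contains an optimal apex whenever $U$ contains one.
\end{lemma}
\begin{proof}
Merge the partition of Lemma~\ref{lem:scan}(a) with its mirror version. Both are listed along $U$, so this takes $O(n)$ time. Each resulting piece has a fixed left contact $u$ and a fixed right contact $w$, and for a point $q=(x,h)$ of the piece
\[
F(q)=\frac{h^2}{2}\left(\frac{x-x(u)}{h-y(u)}+\frac{x(w)-x}{h-y(w)}\right).
\]
On a horizontal piece this function is affine. On any other segment $x$ is affine in $h$, and the formula becomes $\frac{h^2}{2}\bigl(\frac{\alpha}{h-y(u)}+\frac{\beta}{h-y(w)}\bigr)$ for constants $\alpha,\beta$. Its critical points satisfy
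\[
\alpha\,(h-2y(u))(h-y(w))^2+\beta\,(h-2y(w))(h-y(u))^2=0 .
\]
We take as candidates all pieces that are points, one point of each open segment on which $F$ is constant, and the at most three critical points of each other open segment.
\end{proof}

\subsection{Trimming the prolongations}

By Lemmas~\ref{lem:balance} and~\ref{lem:scan}, an interior optimal apex $p$ lies on a left prolongation $\ell$ with
\begin{equation}
\label{eq:range}
2y(u(\ell))<y(p)<2y(v(\ell)),
\end{equation}
and on a right prolongation with the same property. We therefore \emph{trim} each prolongation $\ell$: we keep only its points strictly higher than $2y(u(\ell))$, and discard it if none remain. From now on, $L$ and $R$ denote the sets of trimmed prolongations. The lower endpoint of $\ell$ now has height
\[
b(\ell)=\max\{\,y(v(\ell)),\ 2y(u(\ell))\,\}.
\]
We deliberately do not trim at the upper bound in~\eqref{eq:range}. The upper endpoints thus stay on $U$, where we know their order. The upper bound is used through the following lemma, which is the key to the algorithm.

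\begin{lemma}
\label{lem:order}
Let $\ell,\ell'\in L$ meet a chord $c$ at height $h$, with $\ell$ to the left of $\ell'$. Then
\begin{itemize}
\item[(a)] $b(\ell')\le b(\ell)$;
\item[(b)] $2y(v(\ell'))<h$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d(y)$ be the $x$-coordinate of the line of $\ell'$ at height $y$ minus that of the line of $\ell$. The function $d$ is affine and $d(h)>0$. The points $\ell\cap c$ and $\ell'\cap c$ have the same left obstacles, so $u(\ell)$ and $v(\ell')$ are weakly left of both lines. Hence $d(y(u(\ell)))\ge0$ and $d(y(v(\ell')))\le0$. As $y(v(\ell'))<h$, the function $d$ is strictly increasing. We conclude that
\[
y(u(\ell'))<y(v(\ell'))\le y(u(\ell))<y(v(\ell)).
\]
This gives (a). It also gives (b), because $2y(u(\ell))<h$ after trimming.
\end{proof}

By (b), only the leftmost segment of $L$ on a chord can satisfy~\eqref{eq:range} there. By (a), it is also the first to end when the chord moves down.

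\subsection{Interaction between left and right prolongations}

We insert the upper endpoints of the segments of $L\cup R$ into $U$ as additional vertices. This takes $O(n)$ time by merging. A chord is \emph{critical} if it contains a vertex.

Let $c$ be a critical chord at height $h$. By (P3), $U$ arrives at $c^-$ along an ascending edge and leaves $c^+$ along a descending edge. Let $h_0<h$ be the larger of the heights of the lower endpoints of these two edges. Let $\tau(c)$ be the trapezoid of points between the two edges with height in $(h_0,h]$; its top side $c$ may be a single point. The horizontal sections of $\tau(c)$ are chords, and only $c$ is critical. If $h_0>0$, the bottom side of $\tau(c)$ lies on a critical chord, which we call the \emph{parent} of $c$. This defines a rooted tree $\mathcal T$ with $O(n)$ nodes, whose trapezoids partition the part of $Q$ above the base.

The vertices from $c^-$ to $c^+$ form an interval of the vertex sequence with minimum height $h$. Removing those of height $h$ splits it into the intervals of the children of $c$. In other words, $\mathcal T$ is the Cartesian tree of the sequence of heights of the non-base vertices, with equal minima merged into one node. It is built in $O(n)$ time by one pass with a stack~\cite{GBT84}. At each node $c$ we store its \emph{items}, which are its children and the vertices lying on $c$, in left-to-right order. There are $O(n)$ items in total.

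Let $L_c$ be the list of segments of $L$ that meet $\tau(c)\setminus c$. No upper endpoint lies in $\tau(c)\setminus c$, and prolongations avoid $U$. So each $\ell\in L_c$ meets exactly those chords of $\tau(c)\setminus c$ that are higher than $b(\ell)$. As the segments are disjoint, we can order $L_c$ from left to right along the chords just below $c$. We define $R_c$ in the same way, but order it from right to left. By Lemma~\ref{lem:order}(a), \emph{the values of $b$ are nonincreasing along each of the two lists}.

\begin{lemma}
\label{lem:interior}
In $O(n)$ time we can compute a set of candidates that contains every optimal apex in the interior of $Q$.
\end{lemma}
\begin{proof}
We process $\mathcal T$ from the leaves to the root. At a node $c$, with $h$ and $h_0$ as above, we assemble $L_c$ and $R_c$ as linked lists and then repeat the following two steps.
\begin{enumerate}
\item If both lists are nonempty and their first elements intersect, record the intersection point as a candidate.
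\item Among the first elements of the nonempty lists, choose one with the largest value of $b$. If both lists are empty or this value is smaller than $h_0$, stop. Otherwise delete the chosen element.
\end{enumerate}
The segments are deleted in nonincreasing order of $b$. When the loop stops, exactly those with $b<h_0$ remain, and we pass the remaining lists to the parent.

To assemble $L_c$, note that a segment belongs to it in one of two ways. Either its upper endpoint is a vertex on $c$, or it contains a point of $c$. In the second case it continues upwards into the trapezoid of a child and has $b<h$, so it is among the segments passed on by this child. Conversely, every segment that ends at a vertex on $c$ or is passed on by a child belongs to $L_c$. All these segments reach height $h$ at distinct points. Thus $L_c$ is obtained by going through the items of $c$ and concatenating the list passed on by each child and the segment, if any, that ends at each vertex. The same holds for $R_c$ with the order reversed.

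Assembling takes constant time per item. Every iteration of the loop, except the last one at each node, deletes a segment. Every segment enters a list only once, at its upper endpoint. The total time is therefore $O(n)$. For each recorded point $p\in\ell\cap r$, the triangle $T(p)$ is bounded by the base and the lines of $\ell$ and $r$, so it is known as well.

Finally, let $p$ be an interior optimal apex, say $p\in\tau(c)$. It lies on segments $\ell\in L$ and $r\in R$ that both satisfy~\eqref{eq:range}. Choose $h'$ with
\[
\max\{h_0,\,b(\ell),\,b(r)\}<h'<y(p),
\]
and let $c'$ be the chord of $\tau(c)$ at height $h'$. Both $\ell$ and $r$ meet $c'$, so $\ell\in L_c$ and $r\in R_c$. Since $h'<2y(v(\ell))$, Lemma~\ref{lem:order}(b) shows that no segment of $L$ meets $c'$ to the left of $\ell$. Hence every element before $\ell$ in $L_c$ has $b\ge h'$. Likewise, every element before $r$ in $R_c$ has $b\ge h'$. The loop deletes all elements with $b\ge h'$ before it stops or deletes any other element. At that moment $\ell$ and $r$ are the first elements of their lists, and step~1 records $p$.
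\end{proof}

\subsection{Putting things together}

\begin{theorem}
\label{thm:grounded}
A grounded triangle of largest area in a generalized terrain with $n$ vertices can be found deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
An optimal apex lies on $U$ or in the interior of $Q$. Thus one of the $O(n)$ candidates of Lemmas~\ref{lem:boundary} and~\ref{lem:interior} is optimal. By Lemma~\ref{lem:apex}(b), the triangle $T(p)$ of every candidate is contained in $Q$, and we return the largest.
\end{proof}

Together with Lemma~\ref{lem:grounded}, this gives our main result.

\begin{theorem}
\label{thm:terrain}
Given a terrain with $n$ vertices, a deterministic algorithm finds a largest-area triangle contained in it in $O(n)$ time.
\end{theorem}

\section{General polygons}
\label{sec:general}

Let $P$ be a polygon with $n$ vertices, possibly with holes. Its boundary $\partial P$ consists of pairwise disjoint simple polygonal cycles. As in~\cite{MS92}, we classify a largest triangle by the way it touches the boundary. We then treat each class in cubic time.

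\begin{lemma}
\label{lem:structure}
Some largest triangle in $P$ has a side $\sigma$ that contains a vertex $z$ of $P$ and satisfies one of the following:
\begin{itemize}
\item[(a)] the line of $\sigma$ contains another vertex of $P$;
\item[(b)] the line of $\sigma$ contains no other vertex of $P$, the vertex $z$ is not an endpoint of $\sigma$, and both endpoints of $\sigma$ lie on $\partial P$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose not, and let $T=ABC$ be any largest triangle. Since (a) fails, each side contains at most one vertex of $P$, and a side that contains a vertex is not collinear with any edge of $P$. A vertex in the relative interior of a side is a \emph{pin} of that side.

Call a motion of $T$ \emph{legal} if corners at vertices of $P$ stay fixed, corners in the relative interior of an edge stay on that edge, and sides keep passing through their pins. A sufficiently small legal motion keeps $T$ inside $P$. To see this, it is enough to check that no edge $e$ touching $T$ enters its interior. If $e$ contains a corner in its relative interior, then the line of $e$ supports $T$. Any other corner on this line is also in the relative interior of $e$, so the line keeps supporting $T$. Otherwise $e$ touches $T$ only at one endpoint. If this endpoint is a pin, $e$ points strictly away from the line of the side. If it is a corner, $e$ points outside the closed angle of $T$ there. Both conditions persist under a small legal motion. So no small legal motion can increase the area.

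Assume first that $A$ is interior to $P$. The side $AB$ has a pin $u$, as otherwise we could move $A$ away from $C$ along the line $CA$. Similarly, $AC$ has a pin $w$. Hence $B$ and $C$ are not vertices. If $B$ were interior to $P$, we could rotate $AB$ about $u$, with $A$ and $B$ sliding on the lines $CA$ and $CB$. The area would then have the form of one term of~\eqref{eq:rotate}, which has no local maximum. So $B$, and likewise $C$, lies in the relative interior of an edge; call these edges $e_B$ and $e_C$. Since (b) fails, $BC$ has no pin.

We may therefore move $A$ freely, letting $B$ and $C$ be the points where the lines $Au$ and $Aw$ meet $e_B$ and $e_C$. Let $d_B>0$ be the distance from $u$ to the line of $e_B$, and let $d_B+\delta_B$ be the distance from $A$ to that line. Define $d_C$ and $\delta_C$ in the same way with $w$ and $e_C$. Then $\delta_B$ and $\delta_C$ are positive affine functions of $A$, and
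\[
\area(ABC)=\area(Auw)\left(1+\frac{d_B}{\delta_B}\right)\left(1+\frac{d_C}{\delta_C}\right).
\]
Move $A$ parallel to $uw$. The first factor is constant, and $\log(1+d/\delta)$ is strictly convex in $\delta>0$ for each $d>0$. So the area can be increased unless $\delta_B$ and $\delta_C$ are both constant, that is, unless $e_B$ and $e_C$ are parallel to $uw$. In that case $\delta_B$ and $\delta_C$ both equal the distance $\delta$ from $A$ to the line $uw$, and the area is $\frac{|uw|}{2}(\delta+d_B+d_C+d_Bd_C/\delta)$. This is strictly convex in $\delta$, so again the area can be increased, a contradiction.

Thus every largest triangle has all its corners on $\partial P$ and, since (b) fails, has no pins. Choose one with as many corners at vertices as possible. Since (a) fails, some corner $B$ lies in the relative interior of an edge $e$. Sliding $B$ along $e$ is legal and changes the area affinely, so it leaves the area constant. Consider the positions of $B$ in the relative interior of $e$ for which $ABC\subseteq P$. They form a relatively closed set. This set is also open, because each such position gives a largest triangle, to which the same argument applies. Hence $B$ can be moved to an endpoint of $e$, contradicting the choice of the triangle.
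\end{proof}

\begin{theorem}
\label{thm:general}
Given a polygon with $n$ vertices, possibly with holes, a deterministic algorithm finds a largest-area triangle contained in it in $O(n^3)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
We spend $O(n^2)$ time on each vertex $z$. We generate only triangles contained in $P$, and we generate a largest one if $z$ is the vertex of Lemma~\ref{lem:structure}.

The lines through $z$ and the other vertices divide the plane into $O(n)$ cones, each with angle smaller than $\pi$. If a cone lies in $P$ near $z$, all rays from $z$ in its interior first hit the same edge. This edge cuts off from the cone a triangle contained in $P$. We call it the \emph{sector} of the cone, and we call its side opposite to $z$ its \emph{far side}. All sectors can be computed by brute force in $O(n^2)$ time. If a triangle $T\subseteq P$ contains $z$ and meets the interior of a cone, then the cone has a sector, and this sector contains the part of $T$ in the cone.

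For each ray $\gamma$ that bounds a cone, let $Q^+(\gamma)$ be the union of the consecutive sectors counterclockwise from $\gamma$, up to the opposite ray or to the first cone without a sector. Define $Q^-(\gamma)$ in the same way clockwise. Each of these sets, if nonempty, is up to a rigid motion a generalized terrain of type (ii), with $O(n)$ vertices and with its base on the line of $\gamma$. It can be constructed in $O(n)$ time.

\smallskip
\emph{Case (a).} The side $\sigma$ overlaps one of the rays $\gamma$, and the triangle is grounded in $Q^+(\gamma)$ or in $Q^-(\gamma)$. We apply Theorem~\ref{thm:grounded} to all these $O(n)$ generalized terrains, in $O(n^2)$ time.

\smallskip
\emph{Case (b).} Let the triangle be $ABC$, where $\sigma=BC$ and $B,A,C$ appear counterclockwise around $z$. The corners $B$ and $C$ lie in the interiors of opposite cones, on the far sides of their sectors. We try each sector $S$ as the one containing $A$, and spend $O(n)$ time on it. Let $\gamma$ and $\gamma'$ be the clockwise and counterclockwise bounding rays of $S$.

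For $A\in S$, call a point $B$ \emph{admissible} if either
\begin{itemize}
\item $B$ is on the far side of $S$; or
\item $B$ is on the upper boundary of $Q^-(\gamma)$ and the segment $AB$ contains a point $X\in S\cap T(B)$, where $T(B)$ is taken in $Q^-(\gamma)$.
\end{itemize}
Admissibility of $C$ is defined in the same way with $Q^+(\gamma')$. If $B$ is admissible, the triangle $zAB$ lies in $P$: it is contained in $S$, or it is the union of $zAX\subseteq S$ and $zXB\subseteq T(B)$. So if $B$ and $C$ are admissible and $z\in BC$, then $ABC\subseteq P$.

Conversely, the corners of the triangle of case (b) are admissible. This is clear for $B$ if it lies in the cone of $S$. Otherwise $AB$ meets $\gamma$ at a point $X\in S$. The triangle $zXB$ is then grounded in $Q^-(\gamma)$ with apex $B$, so $X\in T(B)$ by Lemma~\ref{lem:apex}(b). The argument for $C$ is the same.

As in Section~\ref{sec:boundary}, we split the upper boundary of $Q^-(\gamma)$ in $O(n)$ time into pieces with fixed left and right contacts. We drop the pieces lying on the boundaries of cones, and add the open far side of $S$ as one more piece. These pieces cover the possible positions of $B$, and they occupy disjoint, sorted angular intervals around $z$. We do the same for $C$. By rotating the second list of intervals by $\pi$ and merging it with the first, we find the $O(n)$ pairs of pieces that contain points in opposite directions from $z$.

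For one such pair, consider the triples $(A,B,C)$ where $A\in S$, the points $B$ and $C$ lie in the two pieces and are admissible, and $z\in BC$. As the contacts are fixed, these triples form a set described by a constant-size formula in polynomials of bounded degree. By quantifier elimination over the reals~\cite{BPR06}, we can decide in constant time whether the area attains a maximum on this set, and if so find a maximizer. On the set containing the largest triangle of case (b), the maximum is attained. Thus each sector takes $O(n)$ time, and case (b) takes $O(n^2)$ time.

\smallskip
We return the largest triangle generated. The subproblems are solved one after another, so $O(n)$ space suffices.
\end{proof}

\section{Conclusions}

The largest-area triangle problem in terrains has complexity $\Theta(n)$, which closes the gap left in~\cite{CDDM25}. For general polygons we have reduced the running time from quartic to cubic, and we do not know whether a subcubic algorithm exists. It is also natural to ask whether trimming can speed up the $O(n^2\log n)$-time algorithm of Ghosh and Acharyya~\cite{GA25} for a largest convex quadrilateral in a terrain.

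\end{document}
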